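\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HB}{\mathbb{H}(\mathcal{B})}

\begin{document}

\title{Superconvergence in operator-valued free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free central limit theorem with amalgamation over an
arbitrary tracial von Neumann algebra holds at the level of densities. The
scalar densities converge in the $L^\infty$ norm on compact subsets of
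$\R\setminus\{0\}$, at a rate that does not depend on the algebra. No
condition is imposed on the covariance. We also show that the sum of three or
more free copies of a symmetric operator-valued variable has a density that,
away from the origin, is H\"older continuous of every order less than $1/3$,
with universal constants. Hence superconvergence occurs for all triangular
arrays with symmetric, identically distributed rows, whatever the limit law.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,x_2,\dots$ be free copies of a bounded, centered, selfadjoint random
variable, and consider the normalized sums
\begin{equation}\label{eq:sums}
\frac{x_1+\cdots+x_n}{\sqrt n}.
\end{equation}
Bercovici and Voiculescu \cite{BV} discovered that these sums eventually have
densities, and that the densities tend uniformly to the semicircular density.
This is known as \emph{superconvergence}. Wang \cite{W} removed the boundedness
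assumption. Bercovici, Wang, and Zhong treated arbitrary limits of arrays with
identically distributed rows, first for additive \cite{BWZ1} and then for
multiplicative free convolution \cite{BWZ2}; see \cite{BHWZ} for general rows.
The paper \cite{BWZ2} also extends Biane's cubic root estimate \cite{Bi} to
convolutions with freely infinitely divisible laws. Both parts of that paper
rest on the description of a planar domain as the region bounded by a graph.

Now let $\B$ be a von Neumann subalgebra of a tracial von Neumann algebra
$(\A,\tau)$, and assume only that the $x_j$ are free with amalgamation over
$\B$. The sums \eqref{eq:sums} then tend to a $\B$-valued semicircular
variable $S$ \cite{V}. These variables describe Gaussian random matrices with
a variance profile or with correlated entries \cite{Sh1,AEK2}, and their
distributions relative to $\tau$ can have gaps and cusps. Rates of convergence
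are known for the Cauchy transforms and for the L\'evy distance \cite{MS,BM},
and some of Biane's geometry was carried over to this setting in \cite{Be}.
The work closest to ours concerns the limit alone. Alt, Erd\H{o}s, and
Kr\"uger \cite{AltEK}, following \cite{AEK1,AEK2}, showed that the
distribution of $S$ is always absolutely continuous on $\R\setminus\{0\}$.
They proved that its density is H\"older continuous if the covariance $\eta$
is \emph{flat}, that is, if $\eta(c)$ is comparable to the scalar $\tau(c)$
for all $c\ge0$. Their exponent is $1/3$ if, in addition, the $\B$-valued
Cauchy transform is bounded.

We show that superconvergence requires no hypothesis on $\B$ or on the
covariance. Suppose that $\|x_1\|\le1$, and let $K\subset\R\setminus\{0\}$ be
compact. Theorem \ref{thm:clt} states that the sum \eqref{eq:sums} has a
density $p_n$ on $K$ for $n\ge n_K$, and that
\[
\|p_n-p\|_{L^\infty(K)}\le C_K\,n^{-1/400},
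\]
where $p$ is the density of $S$ and the numbers $n_K,C_K$ depend on $K$ alone.
We have made no effort to optimize the rate.

This is deduced from a regularity theorem that involves no limit. Call a
variable $y$ \emph{symmetric} if $y$ and $-y$ have the same $\B$-valued
distribution. By Theorem \ref{thm:holder}, the sum of three or more free
copies of any symmetric variable, bounded or not, has a density $p$ on
$\R\setminus\{0\}$ such that
\[
p(\lambda)\le\frac{4}{\pi\lambda},\qquad
|p(\lambda_1)-p(\lambda)|\le
C_\alpha\frac{(\lambda_1-\lambda)^\alpha}{\lambda^{1+\alpha}},
\qquad 0<\lambda<\lambda_1,
\]
for every $\alpha\in(0,1/3)$, with $C_\alpha$ depending only on $\alpha$.
Superconvergence follows for all arrays with symmetric, identically
distributed rows (Theorem \ref{thm:arrays}). Two summands do not suffice, the
origin has to be excluded, and no exponent above $1/3$ is possible. We reach
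the exponent $1/3$ itself only for commutative $\B$. For variables that are
not symmetric, we treat only the central limit theorem, and we do not prove
that $p_n$ is continuous.

Our starting point is the balanced polar decomposition of Ajanki, Erd\H{o}s,
and Kr\"uger \cite{AEK2}. It turns the linearized subordination equation into
a fixed point equation for a contraction. Flatness would give this contraction
a spectral gap, but in general there is none. We show instead that an almost
fixed vector produces an element that almost anticommutes with a positive
operator, and we use positivity to bound its contribution to the scalar Cauchy
transform. The first of these steps expresses a quadratic form as an integral
of squares along a modular group. Formulas of that type are familiar for
noncommutative Dirichlet forms \cite{P,VW}.

Section \ref{sec:powers} contains the identities and a priori bounds for
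convolution powers. Section \ref{sec:sylvester} proves an operator inequality
in which freeness plays no part. Regularity is established in Section
\ref{sec:holder} and superconvergence in Section \ref{sec:super}. Appendix
\ref{sec:examples} gives applications and examples of sharpness.

\section{Free convolution powers over $\B$}\label{sec:powers}

Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state
$\tau$, $\B$ is a unital von Neumann subalgebra, and $E:\A\to\B$ is the trace
preserving conditional expectation. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$
are those defined by $\tau$. Variables are selfadjoint and, unless otherwise
stated, bounded. A variable $y$ is \emph{centered} if $E[y]=0$. The variables
$y_j$ are \emph{free copies} of $y$ if the algebras $W^*(\B,y_j)$ are free
over $\B$ and there are trace preserving isomorphisms
$W^*(\B,y)\to W^*(\B,y_j)$ that fix $\B$ pointwise and send $y$ to $y_j$.
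Symmetry of $y$ means that $W^*(\B,y)$ has a trace preserving automorphism
that fixes $\B$ pointwise and sends $y$ to $-y$. We denote this automorphism
by $c\mapsto\bar c$. It has order at most two, and $E[\bar c]=E[c]$.

Let $\HB$ be the set of elements of $\B$ whose imaginary part is positive and
invertible. We use the transforms
\[
M_y(b)=E[(y-b)^{-1}],\qquad m_y(b)=\tau(M_y(b)),\qquad b\in\HB.
\]
Thus $-M_y$ is the $\B$-valued Cauchy transform, and the density of the
distribution of $y$ is the boundary value of $\pi^{-1}\Im m_y(z)$. If
$R=(y-b)^{-1}$, then
\begin{equation}\label{eq:ward}
\Im M_y(b)=E[R^*(\Im b)R]=E[R(\Im b)R^*].
\end{equation}
In particular, $M_y(b)$ and $-M_y(b)^{-1}$ belong to $\HB$.

For the rest of this section, we fix $n\ge3$, free copies $y=y_1,\dots,y_n$,
and $b\in\HB$. We write
\[
s_j=y_1+\cdots+y_j,\qquad M=M_{s_n}(b),\qquad\beta=\Im b,\qquad
\theta=\frac1{n-1}\le\frac12 .
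\]
The following form of subordination is well known; compare \cite{ABFN}.

\begin{lem}\label{lem:subord}
For $1\le j\le n$, the element
\[
\omega_j=\frac jn\,b-\Big(1-\frac jn\Big)M^{-1}
\]
belongs to $\HB$, and $R_j=(s_j-\omega_j)^{-1}$ satisfies $E[R_j]=M$.
\end{lem}

\begin{proof}
The first assertion holds because $\HB$ is convex. Let $\mathcal R$ be the
$\B$-valued $R$-transform of $y$. The $R$-transform of $s_j$ is $j\mathcal R$
\cite{V}. If $\|b^{-1}\|$ is small and $G=-M$, then $b=G^{-1}+n\mathcal R(G)$.
Therefore $\omega_j=G^{-1}+j\mathcal R(G)$, which means that
$M_{s_j}(\omega_j)=M$. Both sides of this equality are analytic in $b\in\HB$.
\end{proof}

We introduce next the balanced polar decomposition of \cite{AEK2}. Set
$V=\Im M$, $T=V^{-1/2}(\Re M)V^{-1/2}$, and
\[
v=(1+T^2)^{-1/2},\qquad U=(T+i)v,\qquad Q=v^{-1/2}V^{1/2},\qquad h=QQ^*.
\]
These four elements of $\B$ are invertible, $U$ is unitary, and
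\[
M=Q^*UQ,\qquad \Im U=v,\qquad 0\le v\le1.
\]
Observe that
\begin{equation}\label{eq:Mh}
\|M\|_2^2=\tau(hU^*hU)\le\|h\|_2^2 .
\end{equation}
For $c\in\A$ and $u\in[-1/2,1/2]$, we use the notation
\[
\tilde c=QcQ^*,\quad c'=U^*cU^*,\quad
\|c\|_{(u)}=\|v^{-u}cv^{u}\|_2,\quad N(c)=\|v^{1/2}cv^{1/2}\|_1 .
\]
Denote by $\K$ the set of all $l\in\A$ such that $E[l^*vl]\le v$ and
$E[lvl^*]\le v$. This set is closed under taking adjoints, and under left and
right multiplication by $U$, $U^*$, and $v^{it}$, $t\in\R$. The definition
gives
\begin{equation}\label{eq:rowcol}
\|c\,v^{-1/2}lv^{1/2}\|_2\le\|c\|_2,\qquad
\|v^{1/2}lv^{-1/2}c\|_2\le\|c\|_2,\qquad l\in\K,\ c\in\B.
\end{equation}

\begin{lem}\label{lem:contraction}
Let $l_1,l_2\in\K$. Then\emph{:}
\begin{enumerate}
\item The map $c\mapsto E[l_1cl_2]$ is a contraction of $\B$ for the norm $N$
and for each of the norms $\|\cdot\|_{(u)}$.
\item $\|E[l_1\tilde c\,l_2]\|_2\le\|c\|\,\|h\|_2$ for every $c\in\A$.
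\end{enumerate}
\end{lem}

\begin{proof}
For $c,d\in\B$, the entire function
$\tau(d\,v^{-\zeta}l_1v^{\zeta}\,c\,v^{-\zeta}l_2v^{\zeta})$ is bounded on
vertical strips. By \eqref{eq:rowcol} and the Schwarz inequality, its modulus
is at most $\|c\|_2\|d\|_2$ on the lines $\Re\zeta=\pm1/2$, and hence also at
$\zeta=u$. This proves (1) for $\|\cdot\|_{(u)}$. For $N$, factor
$v^{1/2}cv^{1/2}=c_1c_2$ in $\B$ with $\|c_1\|_2\|c_2\|_2=N(c)$, and apply
\eqref{eq:rowcol} to $v^{1/2}l_1v^{-1/2}c_1$ and to $c_2v^{-1/2}l_2v^{1/2}$.

For (2), the polar decomposition of $d\in\B$ and the Schwarz inequality yield
\[
|\tau(d\,l_1QcQ^*l_2)|\le
\|c\|\,\tau(|d|E[l_1hl_1^*])^{1/2}\,\tau(|d^*|E[l_2^*hl_2])^{1/2}.
\]
By (1), this does not exceed $\|c\|\,\|d\|_2\|h\|_2$.
\end{proof}

We abbreviate $\omega=\omega_1$ and $R=R_1$, and we define $k\in W^*(\B,y)$
and $D\in\B$ by
\begin{equation}\label{eq:kD}
R=Q^*(U+\sqrt\theta\,UkU)Q,\qquad
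\frac{d}{dz}\Big|_{z=0}M_{s_n}(b+z)=E[R_n^2]=Q^*DQ .
\end{equation}
Lemma \ref{lem:subord} says that $E[k]=0$ and
$n\tilde\omega=\tilde b-(n-1)U^*$.

\begin{lem}\label{lem:identities}
We have
\begin{equation}\label{eq:markov}
E[k^*vk]\le v-\tilde\beta,\qquad E[kvk^*]\le v-\tilde\beta,
\end{equation}
so that $k\in\K$, and
\begin{equation}\label{eq:linear}
D'-E[kDk]=h+\theta E[kUhUk].
\end{equation}
If $y$ is symmetric, then $\bar k\in\K$ and
\begin{equation}\label{eq:sym}
U^*-E[kU\bar k]=-\tilde b-\theta E[kU\tilde bU\bar k].
\end{equation}
If $y$ is centered, then
\begin{equation}\label{eq:cent}
U^*+E[kUk]=-\tilde b-\theta E[kU(n\tilde y-\tilde b)Uk].
\end{equation}
\end{lem}

\begin{proof}
Set $r=U+\sqrt\theta\,UkU$. In the expansions below, the terms that are linear
in $k$ or $\bar k$ have zero expectation. By \eqref{eq:ward}, we have
$v=E[r^*(\Im\tilde\omega)r]$, and thus
\[
nv=E[r^*\tilde\beta r]+(n-1)v+U^*E[k^*vk]U .
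\]
Since $E[r^*\tilde\beta r]\ge U^*\tilde\beta U$, the first inequality in
\eqref{eq:markov} follows. The second comes from the other equality in
\eqref{eq:ward}.

Differentiating $M=M_y(\omega)$ in the direction of the unit of $\B$, we
obtain
\[
nD=E[r(h+(n-1)D')r]=UhU+\theta UE[kUhUk]U+(n-1)D+UE[kDk]U,
\]
and this is \eqref{eq:linear}.

If $y$ is symmetric, then $\bar R=(-y-\omega)^{-1}$ and
$R+\bar R=-2R\omega\bar R$. Taking expectations gives
$U=-E[r\tilde\omega\bar r]$, that is,
\[
nU=-U\tilde bU-\theta UE[kU\tilde bU\bar k]U+(n-1)U+UE[kU\bar k]U .
\]
This is \eqref{eq:sym}. Finally, if $E[y]=0$, then
\[
nE[(R-M)(y-\omega)(R-M)]=-n(M+M\omega M)=-M-MbM .
\]
Substituting $R-M=\sqrt\theta\,Q^*UkUQ$ yields \eqref{eq:cent}.
\end{proof}

The last two identities give bounds for $h$. They extend the $L^2$ bound for
semicircular variables in \cite{AltEK}.

\begin{prop}\label{prop:apriori}
With the above notation\emph{:}
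\begin{enumerate}
\item If $y$ is symmetric and $\Re b=1$, then $\|\tilde b\|_{(u)}$,
$\|\tilde b^*\|_{(u)}$, and $\|h\|_{(u)}$ are at most $4$ for $|u|\le1/2$.
\item If $y$ is centered, $b=z$ is a scalar, and $(n-2)|z|>n\|y\|$, then
\[
\|h\|_2\le\frac{2(n-1)}{(n-2)|z|-n\|y\|}.
\]
\item $\|R_j\|_2^2\le\|h\|_2^2/(1-j/n)$ for $1\le j<n$.
\item If $y$ is centered and $b=z$ is a scalar, then
\[
(n-1)M^{-1}=z^2M-(n-2)z-n^2E[yRy].
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\|U\|_{(u)}=\|U^*\|_{(u)}=1$, equation \eqref{eq:sym} and Lemma
\ref{lem:contraction} give $\|\tilde b\|_{(u)}\le2+\theta\|\tilde b\|_{(u)}$.
Moreover, $\|\tilde b^*\|_{(u)}=\|\tilde b\|_{(-u)}$ and $h=\Re\tilde b$.

(2) Here $\tilde b=zh$, so \eqref{eq:cent} and Lemma \ref{lem:contraction}
give
\[
|z|\,\|h\|_2\le2+\theta(n\|y\|+|z|)\|h\|_2 .
\]

(3) Write $R_j=Q^*r_jQ$ and $\delta=1-j/n$. We have
$\Im\tilde\omega_j\ge\delta v$, so \eqref{eq:ward} shows that
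$\sqrt\delta\,r_j\in\K$. Hence
$\|R_j\|_2^2=\tau(hE[r_jhr_j^*])\le\|h\|_2^2/\delta$.

(4) We have $yRy=y+\omega+\omega R\omega$, so $E[yRy]=\omega(1+M\omega)$.
Now use $n\omega=z-(n-1)M^{-1}$ and $n(1+M\omega)=1+zM$.
\end{proof}

\section{A weighted Sylvester estimate}\label{sec:sylvester}

In this section, $U\in\B$ is any unitary such that $v=\Im U$ is positive and
invertible, and $h\in\B$ is any positive element such that
$\|h\|_{(u)}\le4$ for $|u|\le1/2$. We keep the notation $c'$ and $N(c)$, and
we set
\[
c_t=v^{it}cv^{-it},\qquad\{c,d\}=cd+dc .
\]
Let $\mathsf L$ and $\mathsf R$ be the operators of left and right
multiplication by $v$ on $L^2(\B)$. They are bounded, positive, and
invertible, and they commute. With $\Omega=\log\mathsf L-\log\mathsf R$, we
have $c_t=e^{it\Omega}c$. Functions of $\mathsf L$ and $\mathsf R$ commute
with left and right multiplication by functions of $U$.

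Fix $\kappa\in(0,1/2)$ and set $\kappa_1=\kappa/2+1/4$, so that
$\kappa<\kappa_1<1/2$. The constants $C$ in this section depend only on
$\kappa$. Define
\begin{equation}\label{eq:hhat}
\hat h=\frac1{\cosh(\kappa_1\Omega)}\,h
=\int_\R\frac{h_t\,dt}{2\kappa_1\cosh(\pi t/2\kappa_1)},\qquad
H=v^{\kappa}\hat hv^{-\kappa}.
\end{equation}
Then $\hat h\ge0$, $\|\hat h\|_2\le4$, and $\|H\|_2\le8$. The purpose of the
averaging is to make $H$ sectorial.

\begin{lem}\label{lem:sector}
We have $\|e^{-sH}\|\le1$ and $\|He^{-sH}\|\le C/s$ for $s>0$.
\end{lem}

\begin{proof}
Fix $\psi\in L^2(\B)$ and consider
$g(w)=\langle v^w\hat hv^{-w}\psi,\psi\rangle$. This function is analytic and
bounded on the strip $|\Re w|\le\kappa_1$. For $w=\pm\kappa_1+it$, the real
part of $v^w\hat hv^{-w}$ is $\cosh(\kappa_1\Omega)\hat h_t=h_t\ge0$.
Therefore $\Re g\ge0$ on the whole strip. Since $g(0)\ge0$, the Schwarz lemma
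gives
\[
|g(\kappa)-g(0)|\le q\,|g(\kappa)+g(0)|,
\]
where $q<1$ depends only on $\kappa$. Thus the numerical range of $H$ lies in
a sector $|\arg w|\le\pi/2-\vartheta$, with $\vartheta>0$ depending only on
$\kappa$. It follows that $\|e^{-sH}\|\le1$ for complex $s$ with
$|\arg s|\le\vartheta$. Cauchy's estimate gives the second inequality.
\end{proof}

\begin{prop}\label{prop:sylvester}
Let $\gamma\in\B$, and set $D=v^{1/2}\gamma v^{1/2}$ and
$\xi=\gamma-\gamma'$. Suppose that $\Gamma\ge2$ and $\Lambda\ge1$ satisfy
\[
\|\gamma\|\le\Gamma,\qquad
\int_\R N(\{\xi_t,h\})^2\frac{dt}{\cosh\pi t}\le\Lambda^2 .
\]
Then
\[
|\tau(hD)|+|\tau(hD')|\le
C\,(\Lambda^{2\kappa}\,\Gamma\log\Gamma)^{1/(1+2\kappa)}.
\]
\end{prop}

\begin{proof}
The operator $A\mapsto\{A,U\}$ on $L^2(\B)$ has imaginary part
$\mathsf L+\mathsf R$, so it is invertible. Choose $A$ with $D=\{A,U\}$. Then
$D'=\{A,U^*\}$, and
$(\mathsf{LR})^{1/2}\xi=D-D'=2i(\mathsf L+\mathsf R)A$. In other words,
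\begin{equation}\label{eq:A}
A=\frac{1}{4i\cosh(\Omega/2)}\,\xi .
\end{equation}
Set
\[
\mathsf P=\frac{\mathsf{LR}}{\mathsf L+\mathsf R}
=\frac{\mathsf R}{1+e^{-\Omega}}=\frac{\mathsf L}{1+e^{\Omega}},\qquad
f(\zeta)=\tau(h\,\mathsf P^\zeta D).
\]
The function $f$ is entire and bounded on vertical strips. We estimate it on
the lines $\Re\zeta=-1$ and $\Re\zeta=2\kappa$. Since
$\mathsf P^{-1}D=2\cosh(\Omega/2)\gamma$, we have
\begin{equation}\label{eq:left}
|f(\zeta)|\le\|2\cosh(\Omega/2)h\|_2\|\gamma\|_2\le8\Gamma,\qquad
\Re\zeta=-1 .
\end{equation}

Now fix $\zeta$ with $\Re\zeta=2\kappa$, and let $C_\zeta$ stand for a
constant of the form $Ce^{\pi|\Im\zeta|}$. Define
\[
\phi(w)=\frac{\cosh(\kappa_1w)}{4i\cosh(w/2)}(1+e^{-w})^{-\zeta},\qquad
\chi=\phi(\Omega)\xi,\qquad X=v^\kappa\chi v^\kappa .
\]
We use \eqref{eq:A} and move the selfadjoint operator $\cosh(\kappa_1\Omega)$
from $h=\cosh(\kappa_1\Omega)\hat h$ to the other factor. This gives
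\begin{equation}\label{eq:HX}
|\tau(h\,\mathsf P^\zeta(AU))|=|\tau(\hat h\chi v^\zeta U)|
\le\|v^\kappa\hat h\chi v^\kappa\|_1=\|HX\|_1 .
\end{equation}
The element $X$ solves the Sylvester equation
\[
HX+XH^*=Y,\qquad\text{where }Y=v^\kappa\{\chi,\hat h\}v^\kappa,
\]
and we proceed to estimate $Y$.

The function $\phi$ is analytic for $|\Im w|<\pi$, and
$|\phi(w)|\le C_\zeta e^{-(1/2-\kappa_1)|\Re w|}$ for $|\Im w|\le3\pi/4$.
Shifting the contour in its Fourier transform, we find that
\[
\chi=\int_\R\varphi(t)\xi_t\,dt,\qquad
|\varphi(t)|\le C_\zeta e^{-3\pi|t|/4}.
\]
In particular, $\|X\|$, $\|\{\chi,\hat h\}\|_2$, and $\|Y\|_2$ are at most
$C_\zeta\Gamma$. The kernel in \eqref{eq:hhat} is at most $Ce^{-\pi|t|}$, and
$N(\{\xi_t,h_s\})=N(\{\xi_{t-s},h\})$. Consequently,
\[
N(\{\chi,\hat h\})\le
C_\zeta\int_\R e^{-3\pi|t|/4}N(\{\xi_t,h\})\,dt\le C_\zeta\Lambda,
\]
where the last step uses the Schwarz inequality. The three lines theorem,
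applied to the $L^1$-valued function $v^w\{\chi,\hat h\}v^w$ on
$0\le\Re w\le1/2$, now gives
\[
\|Y\|_1\le C_\zeta\Gamma^{1-2\kappa}\Lambda^{2\kappa}.
\]

Differentiating $e^{-sH}Xe^{-sH^*}$ shows that
\[
HX=He^{-\Gamma H}Xe^{-\Gamma H^*}+\int_0^\Gamma He^{-sH}Ye^{-sH^*}\,ds .
\]
We split the integral at $1/\Gamma$ and use Lemma \ref{lem:sector}:
\[
\|HX\|_1\le\frac{C\|X\|}{\Gamma}+\frac{\|H\|_2\|Y\|_2}{\Gamma}
+C\|Y\|_1\int_{1/\Gamma}^{\Gamma}\frac{ds}{s}
\le C_\zeta\Gamma^{1-2\kappa}\Lambda^{2\kappa}\log\Gamma .
\]
The same bound holds for $\|XH^*\|_1\le\|HX\|_1+\|Y\|_1$. If we replace
$1+e^{-w}$ by $1+e^{w}$ in the definition of $\phi$, all these estimates remain
valid, and \eqref{eq:HX} becomes
$|\tau(h\,\mathsf P^\zeta(UA))|=|\tau(\hat hUv^\zeta\chi)|\le\|XH^*\|_1$.
Therefore
\begin{equation}\label{eq:right}
|f(\zeta)|\le Ce^{\pi|\Im\zeta|}\,\Gamma^{1-2\kappa}\Lambda^{2\kappa}\log\Gamma,
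\qquad\Re\zeta=2\kappa .
\end{equation}

Apply the three lines theorem to $e^{\zeta^2}f(\zeta)$. By \eqref{eq:left} and
\eqref{eq:right},
\[
|\tau(hD)|=|f(0)|\le C\,\Gamma^{2\kappa/(1+2\kappa)}
(\Gamma^{1-2\kappa}\Lambda^{2\kappa}\log\Gamma)^{1/(1+2\kappa)},
\]
as claimed. For $D'$, repeat the argument with $\gamma'$ in \eqref{eq:left}
and with $AU^*$ and $U^*A$ in place of $AU$ and $UA$.
\end{proof}

\section{H\"older regularity for symmetric variables}\label{sec:holder}

We return to the notation of Section \ref{sec:powers}. With $D$ given by
\eqref{eq:kD}, we set
\[
\gamma=v^{-1/2}Dv^{-1/2}=V^{-1/2}E[R_n^2]V^{-1/2},\qquad\xi=\gamma-\gamma'.
\]
Suppose that $\beta\ge\varepsilon>0$. By \eqref{eq:ward}, both $E[R_nR_n^*]$
and $E[R_n^*R_n]$ are at most $V/\varepsilon$. The Schwarz inequality for $E$
then gives
\begin{equation}\label{eq:pick}
\|\gamma\|\le1/\varepsilon .
\end{equation}
The next lemma supplies the other hypothesis of Proposition
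\ref{prop:sylvester}.

\begin{lem}\label{lem:energy}
If $y$ is symmetric and $\Re b=1$, then
\[
\int_\R N(\{\xi_t,h\})^2\frac{dt}{\cosh\pi t}\le C\,(1+|\tau(hD')|),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
The function
\[
\En(\zeta)=\|D\|_2^2-
\Re\,\tau\big((D')^*\,v^{-\zeta}kv^{\zeta}\,D\,v^{-\zeta}kv^{\zeta}\big)
\]
is harmonic and bounded on the strip $|\Re\zeta|\le1/2$. The Poisson formula
for this strip reads
\begin{equation}\label{eq:poisson}
\En(0)=\int_\R\frac{\En(\frac12+it)+\En(-\frac12+it)}{2\cosh\pi t}\,dt .
\end{equation}

We first bound $\En(0)$ from above. By Lemma \ref{lem:contraction},
\[
\|E[k(D')^*k]-D^*\|_2^2\le2\|D\|_2^2-2\Re\,\tau(Dk(D')^*k)=2\En(0).
\]
Equation \eqref{eq:linear} shows that
\[
\En(0)=\Re\,\tau(h(D')^*)+\theta\,\Re\,\tau\big(hUE[k(D')^*k]U\big).
\]
Since $UD^*U=(D')^*$ and $\|h\|_2\le4$, it follows that
$\En(0)\le\frac32|\tau(hD')|+2\sqrt{2\En(0)}$, and hence
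\begin{equation}\label{eq:upper}
\En(0)\le3|\tau(hD')|+8 .
\end{equation}

Next, fix $t\in\R$ and set
\[
g=\gamma_t,\qquad Z=gk-k^*g' .
\]
We have $\En(\frac12+it)=\|D\|_2^2-\Re\,\tau(v(g')^*kvgk)$, while
\begin{multline*}
\|v^{1/2}Zv^{1/2}\|_2^2=\tau(g^*vg\,E[kvk^*])+\tau(g'v(g')^*E[kvk^*])\\
-2\Re\,\tau(v(g')^*kvgk).
\end{multline*}
Both $\tau(g^*vgv)$ and $\tau(g'v(g')^*v)$ equal $\|D\|_2^2$. Therefore
\eqref{eq:markov} implies that
\begin{equation}\label{eq:squares}
\|v^{1/2}Zv^{1/2}\|_2^2+\|v^{1/2}g\tilde\beta^{1/2}\|_2^2
+\|\tilde\beta^{1/2}g'v^{1/2}\|_2^2\le e^2,
\end{equation}
where $e=(2\En(\frac12+it))^{1/2}$.

For $c\in\B$, write $\Delta(c)=gc-c^*g'$. Then $\Delta(U^*)=0$. The relations
$g'U=U^*g$ and $g\bar k=\bar k^*g'+\bar Z$ give
\[
g\,kUcU\bar k-k^*U^*c^*U^*\bar k^*\,g'
=ZUcU\bar k+k^*U^*\Delta(c)U\bar k+k^*U^*c^*U^*\bar Z .
\]
Since $E$ is invariant under the symmetry, the adjoint of $E[kUcU\bar k]$ is
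$E[k^*U^*c^*U^*\bar k^*]$. The expectation of the left side above is thus
$\Delta(E[kUcU\bar k])$. We estimate the middle term on the right by Lemma
\ref{lem:contraction}, and the other two by \eqref{eq:rowcol} and
\eqref{eq:squares}. The result is
\[
N\big(\Delta(E[kUcU\bar k])\big)\le
e\|c\|_{(1/2)}+N(\Delta(c))+e\|c^*\|_{(-1/2)} .
\]
Apply $\Delta$ to \eqref{eq:sym} and use this inequality with $c=U^*$ and with
$c=\tilde b$. In view of Proposition \ref{prop:apriori}(1), we obtain
\[
N(\Delta(\tilde b))\le2e+\theta\big(N(\Delta(\tilde b))+8e\big),
\]
so $N(\Delta(\tilde b))\le12e$. Now
$\Delta(\tilde b)=gh-hg'+i(g\tilde\beta+\tilde\beta g')$. Since
$0\le\tilde\beta\le v\le1$, inequality \eqref{eq:squares} shows that
$N(g\tilde\beta)$ and $N(\tilde\beta g')$ are at most $e$. We conclude that
\begin{equation}\label{eq:one}
N(\gamma_th-h\gamma_t')\le14\,\big(2\En(\tfrac12+it)\big)^{1/2}.
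\end{equation}

The relations \eqref{eq:markov} and \eqref{eq:sym} remain true in the opposite
algebra, because $E[kc\bar k]=E[\bar kck]$ for $c\in\B$. Reversing the products
changes $\En(\zeta)$ into $\En(-\zeta)$ and $\gamma_t$ into $\gamma_{-t}$. The
proof of \eqref{eq:one} therefore also gives
\begin{equation}\label{eq:two}
N(h\gamma_t-\gamma_t'h)\le14\,\big(2\En(-\tfrac12+it)\big)^{1/2}.
\end{equation}
The elements estimated in \eqref{eq:one} and \eqref{eq:two} add up to
$\{\xi_t,h\}$, and the lemma follows from \eqref{eq:poisson} and
\eqref{eq:upper}.
\end{proof}

From here on, $C_\alpha$ denotes a constant that depends only on $\alpha$.

\begin{prop}\label{prop:derivative}
Let $s$ be a sum of $n\ge3$ free copies of a bounded symmetric variable, and
let $\alpha\in(0,1/3)$. Then\emph{:}
\begin{enumerate}
\item If $\beta\in\B$ and $\beta\ge\varepsilon>0$, then
$|\tau((s-1-i\beta)^{-2})|\le C_\alpha\varepsilon^{\alpha-1}$.
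\item If $b\in\HB$ and $a=\Re b$ is positive and invertible, then
\[
\|a^{1/2}M_s(b)a^{1/2}\|_2\le4,\qquad
|\tau(aM_s(b+i\sigma a))-\tau(aM_s(b))|\le C_\alpha\sigma^\alpha
\]
for every $\sigma>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $\varepsilon>1/2$, the trivial bound $\varepsilon^{-2}$ suffices.
Otherwise, take $b=1+i\beta$, $\Gamma=1/\varepsilon$, and
\[
\ell=1+|\tau(hD)|+|\tau(hD')| .
\]
The trace to be estimated is $\tau(Q^*DQ)=\tau(hD)$. By Proposition
\ref{prop:apriori}(1), \eqref{eq:pick}, and Lemma \ref{lem:energy}, we may
apply Proposition \ref{prop:sylvester} with $\Lambda^2=C\ell$. This gives
$\ell^{1+2\kappa}\le C\ell^{\kappa}\,\Gamma\log\Gamma$, and thus
\[
\ell\le C(\Gamma\log\Gamma)^{1/(1+\kappa)} .
\]
Since $1-\alpha>2/3$, we can choose $\kappa<1/2$ with $1/(1+\kappa)<1-\alpha$.

(2) The variable $a^{-1/2}sa^{-1/2}$ satisfies the same hypotheses as $s$, and
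its transform at $a^{-1/2}ba^{-1/2}$ equals $a^{1/2}M_s(b)a^{1/2}$. We may
therefore assume that $a=1$. The first inequality then follows from
\eqref{eq:Mh} and Proposition \ref{prop:apriori}(1), and the second follows by
integrating (1).
\end{proof}

\begin{thm}\label{thm:holder}
Let $s$ be a sum of $n\ge3$ copies, free over $\B$, of a symmetric selfadjoint
operator affiliated with $\A$. Then the distribution of $s$ is absolutely
continuous on $\R\setminus\{0\}$, with an even density $p$ such that
\begin{equation}\label{eq:holder}
p(\lambda)\le\frac4{\pi\lambda},\qquad
|p(\lambda_1)-p(\lambda)|\le
C_\alpha\frac{(\lambda_1-\lambda)^\alpha}{\lambda^{1+\alpha}},
\qquad0<\lambda<\lambda_1,
\end{equation}
for every $\alpha\in(0,1/3)$. Moreover, $m_s$ extends continuously from the
complex upper half-plane to $\R\setminus\{0\}$.
\end{thm}

\begin{proof}
If the summands $y_j$ are bounded, Proposition \ref{prop:derivative} applied
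to $s/\lambda$ gives
\begin{equation}\label{eq:m}
|m_s(\lambda+i\varepsilon)|\le\frac4\lambda,\qquad
\Big|\frac{dm_s}{dz}(\lambda+i\varepsilon)\Big|\le
\frac{C_\alpha\varepsilon^{\alpha-1}}{\lambda^{1+\alpha}},\qquad
\lambda,\varepsilon>0 .
\end{equation}
In general, the truncations $y_j1_{[-r,r]}(y_j)$ are free copies of a bounded
symmetric variable. Their sum differs from $s$ by an operator whose support
has trace tending to zero as $r\to\infty$. The corresponding transforms
converge locally uniformly to $m_s$, so \eqref{eq:m} persists.

The second bound in \eqref{eq:m} is integrable at $\varepsilon=0$. Hence
$m_s(\lambda+i\varepsilon)$ converges as $\varepsilon\downarrow0$, locally
uniformly in $\lambda>0$, and Stieltjes inversion gives a continuous density
$p(\lambda)=\pi^{-1}\Im m_s(\lambda)$. The H\"older bound is obtained by
integrating $dm_s/dz$ along the three nonreal sides of the square with base
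$[\lambda,\lambda_1]$. Negative values of $\lambda$ are covered by the symmetry
of $s$.
\end{proof}

Let $\eta:\B\to\B$ be a normal completely positive map with
$\tau(\eta(c)d)=\tau(c\eta(d))$ for $c,d\in\B$. By \cite{Sh2}, some tracial von
Neumann algebra containing $\B$ has a centered $\B$-valued semicircular
element $S$ with $E[ScS]=\eta(c)$. Such a variable is symmetric, and it is
distributed like a sum of three free copies of $S/\sqrt3$. We deduce the
following.

\begin{cor}\label{cor:semicircle}
Proposition \ref{prop:derivative} and Theorem \ref{thm:holder} apply to every
centered $\B$-valued semicircular variable in a tracial von Neumann algebra.
\end{cor}

\begin{rem}
If $\B$ is commutative, one can take $\alpha=1/3$, and Section
\ref{sec:sylvester} is not needed. Indeed, $\xi_t=\xi$ and $|\xi|=2v|\gamma|$
in this case, so Lemma \ref{lem:energy} says that
$\tau(hv^2|\gamma|)\le C\ell^{1/2}$. Then
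\[
\tau(h|D|)^2\le\tau(hv^2|\gamma|)\,\tau(h|\gamma|)\le C\ell^{1/2}\Gamma,
\]
and hence $\ell\le C\Gamma^{2/3}$.
\end{rem}

\section{Superconvergence over $\B$}\label{sec:super}

For symmetric arrays, superconvergence is a consequence of the uniformity in
Theorem \ref{thm:holder}. The algebra may change from row to row, and only the
scalar distributions are required to converge.

\begin{thm}\label{thm:arrays}
For each $n$, let $\mu_n$ be the distribution of a sum of at least three
copies of a symmetric, possibly unbounded, variable that are free over a
tracial von Neumann algebra $\B_n$. Suppose that $\mu_n$ tends weakly to a
probability measure $\mu$. Then $\mu$ has a density on $\R\setminus\{0\}$ that
satisfies \eqref{eq:holder}, and the densities of $\mu_n$ converge to it
uniformly on $\{\lambda:|\lambda|\ge d\}$ for every $d>0$.
\end{thm}

\begin{proof}
By \eqref{eq:holder}, the densities are uniformly bounded and equicontinuous
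on each of these sets, and they tend to zero at infinity uniformly in $n$.
Every subsequence thus has a further subsequence that converges uniformly on
all these sets. Weak convergence identifies the limit as the density of $\mu$.
\end{proof}

Without symmetry, we have no equicontinuity for the approximating densities,
and we compare them with the limit directly. By Lemma \ref{lem:subord}, a
small fraction of the summands can be exchanged for a $\B$-valued shift of the
spectral parameter. After this exchange, the resolvent has an $L^2$ bound that
is uniform up to the real line. This allows us to move into $\HB$, where the
following Lindeberg estimate applies. It is a simple case of the estimates in
\cite{BM}.

\begin{lem}\label{lem:lindeberg}
Let $y$ and $w$ be centered variables with $E[ycy]=E[wcw]$ for all $c\in\B$.
Let $s$ be a sum of $j$ free copies of $y$, and let $\check s$ be a sum of $j$
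free copies of $w$. If $\Im b\ge\varepsilon>0$, then
\[
|m_s(b)-m_{\check s}(b)|\le j\,(\|y\|^3+\|w\|^3)\,\varepsilon^{-4}.
\]
\end{lem}

\begin{proof}
Take all $2j$ variables free over $\B$ and replace the summands one at a time.
Let $t$ be the sum of those left unchanged at a given step, and set
$G=(t-b)^{-1}$. Then $(t+y-b)^{-1}$ differs from $G-GyG+GyGyG$ by at most
$\|y\|^3\varepsilon^{-4}$ in norm. Freeness gives $\tau(GyG)=0$ and
$\tau(GyGyG)=\tau(G\,E[yE[G]y]\,G)$, and these values do not change when $y$ is
replaced by $w$.
\end{proof}

\begin{thm}\label{thm:clt}
For every compact set $K\subset\R\setminus\{0\}$ there are numbers $n_K$ and
$C_K$ with the following property. Let $x_1,x_2,\dots$ be copies of a centered
variable $x$, with $\|x\|\le1$, that are free over a tracial von Neumann
algebra $\B$. Let $p$ be the density on $\R\setminus\{0\}$ of the centered
$\B$-valued semicircular variable $S$ with covariance $c\mapsto E[xcx]$. Then,
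for $n\ge3$, the distribution of $(x_1+\cdots+x_n)/\sqrt n$ has a density
$p_n$ on $\{\lambda:|\lambda|>\sqrt n/(n-2)\}$, and
\[
\|p_n-p\|_{L^\infty(K)}\le C_K\,n^{-1/400},\qquad n\ge n_K .
\]
\end{thm}

\begin{proof}
We use Section \ref{sec:powers} with $y_j=x_j/\sqrt n$ and a scalar $b=z$. By
Proposition \ref{prop:apriori}(2) and \eqref{eq:Mh}, $m_{s_n}$ is bounded near
each real $\lambda$ with $|\lambda|>\sqrt n/(n-2)$. This proves the existence
of $p_n$.

Since $x$ can be replaced by $-x$, we may assume that $K\subset(0,+\infty)$.
Below, $C$ depends only on $K$, and $n$ is larger than a number depending only
on $K$. Choose $j$ such that $\delta=1-j/n$ lies in $[n^{-1/11},2n^{-1/11}]$,
and set $\varepsilon=\delta^{5/4}$. Fix $z$ with
\[
\lambda=\Re z\in K,\qquad0<\Im z\le\delta .
\]
Parts (2) and (3) of Proposition \ref{prop:apriori} bound $\|h\|_2$,
$\|M\|_2$, and $\|R\|_2$ by $C$. Since $n^2\|E[yRy]\|_2\le n\|R\|_2$, parts
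(3) and (4) then give
\begin{equation}\label{eq:bounds}
\|R_j\|_2^2\le C/\delta,\qquad\|M^{-1}\|_2\le C .
\end{equation}
We start from the equality $m_{s_n}(z)=m_{s_j}(\omega_j)$, where
$\omega_j=(1-\delta)z-\delta M^{-1}$, and make four approximations.

First, set $b_1=\omega_j+i\varepsilon$ and $G=(s_j-b_1)^{-1}$. We have
$G-R_j=i\varepsilon GR_j$ and $\|\varepsilon G\|\le1$, so
$\|G\|_2\le2\|R_j\|_2$. By \eqref{eq:bounds},
\begin{equation}\label{eq:step1}
|m_{s_n}(z)-m_{s_j}(b_1)|\le2\varepsilon\|R_j\|_2^2\le C\delta^{1/4}.
\end{equation}

Second, let $P$ be the spectral projection of $|M^{-1}|$ for
$[0,\delta^{-3/4}]$. By \eqref{eq:bounds}, $\tau(1-P)\le C\delta^{3/2}$. The
element
\[
b_2=(1-\delta)z+i\varepsilon-\delta PM^{-1}P
\]
satisfies
\begin{equation}\label{eq:b2}
\Im b_2\ge\varepsilon,\qquad\|b_2-\lambda\|\le C\delta^{1/4}.
\end{equation}
The support of $b_1-b_2$ has trace at most $2\tau(1-P)$. The same is then true
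of $(s_j-b_1)^{-1}-(s_j-b_2)^{-1}$, and the norm of this difference is at most
$2/\varepsilon$. Therefore
\begin{equation}\label{eq:step2}
|m_{s_j}(b_1)-m_{s_j}(b_2)|\le4\tau(1-P)/\varepsilon\le C\delta^{1/4}.
\end{equation}

Third, a sum of $j$ free copies of $S/\sqrt n$ is distributed like
$S_\delta=\sqrt{1-\delta}\,S$, and $\|S\|\le2$. Lemma \ref{lem:lindeberg}
gives
\begin{equation}\label{eq:step3}
|m_{s_j}(b_2)-m_{S_\delta}(b_2)|\le9n^{-1/2}\delta^{-5}\le9n^{-1/22}.
\end{equation}

Fourth, we use the regularity of semicircular variables. Set $a=\Re b_2$ and
$\sigma=\delta^{1/9}$. By \eqref{eq:b2}, we have
$\|a-\lambda\|\le C\delta^{1/4}$ and $a\ge\lambda/2$. The two inequalities of
Proposition \ref{prop:derivative}(2), with $\alpha=1/4$, show that
\[
|m_{S_\delta}(b_2)-m_{S_\delta}(b_2+i\sigma a)|\le
C(\delta^{1/4}+\sigma^{1/4}).
\]
The imaginary parts of $b_2+i\sigma a$ and $\lambda+i\sigma\lambda$ are at
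least $\sigma\lambda/2$, so the resolvent identity and \eqref{eq:b2} give
\[
|m_{S_\delta}(b_2+i\sigma a)-m_S(\lambda+i\sigma\lambda)|\le
C\delta^{1/4}\sigma^{-2}.
\]
Finally, $|m_S(\lambda+i\sigma\lambda)-m_S(\lambda)|\le C\sigma^{1/4}$ by
\eqref{eq:m}. Adding these three estimates, we get
\begin{equation}\label{eq:step4}
|m_{S_\delta}(b_2)-m_S(\lambda)|\le C\delta^{1/36}.
\end{equation}

Together, \eqref{eq:step1} and \eqref{eq:step2}--\eqref{eq:step4} show that
\[
|m_{s_n}(z)-m_S(\lambda)|\le Cn^{-1/396},\qquad
\Re z=\lambda\in K,\quad0<\Im z\le\delta .
\]
The theorem follows on taking imaginary parts and letting $\Im z$ tend to zero.
\end{proof}

\begin{rem}
If $S$ has trivial kernel, then $p$ has integral one. In that case, Theorem
\ref{thm:clt} implies that the central limit theorem holds in total variation.
\end{rem}

\appendix

\section{Examples}\label{sec:examples}

We begin with two applications.

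\begin{example}
(Linear pencils) Let $(X_1,\dots,X_d)$ be a tuple of bounded selfadjoint
variables of mean zero in a tracial von Neumann algebra, and let
$A_1,\dots,A_d$ be Hermitian $N\times N$ matrices. Free copies of the tuple
give copies of $x=\sum_iA_i\otimes X_i$ that are free over $M_N(\mathbb C)$.
Theorem \ref{thm:clt} is thus a local form of the multivariate free central
limit theorem. Under the normalization $\|x\|\le1$, it is uniform in $d$, in
$N$, and in the coefficients.
\end{example}

\begin{example}
(Amalgams of groups) Let $G$ be a group with a finite symmetric generating set
$F$, and suppose that some homomorphism $G\to\{\pm1\}$ equals $-1$ on $F$. Let
$G_0$ be any subgroup of its kernel. Then $\sum_{g\in F}g$ is symmetric over
the von Neumann algebra of $G_0$. Theorem \ref{thm:holder} therefore applies to
the adjacency operator of the free product of $n\ge3$ copies of $G$,
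amalgamated over $G_0$ and generated by the $n$ copies of $F$.
\end{example}

The remaining examples show that the restrictions in our theorems are needed.

\begin{example}
(Two summands, and the origin) The sum of two free symmetric Bernoulli
variables has the arcsine distribution, whose density is unbounded near
$\pm2$. Hence Theorem \ref{thm:holder} fails for $n=2$. Next, let $S_0$ be a
scalar semicircular variable and let $c\in\B$ be selfadjoint. Then
$c\otimes S_0$ is semicircular over $\B$. Its distribution has an atom at zero
if $c$ has a kernel, and its density is unbounded near zero if $c$ is uniformly
distributed on $[0,1]$.
\end{example}

\begin{example}
(The exponent) Let $w_0$ be the point of $(0,1)$ at which the strictly convex
function $q(w)=w^{-2}+(w-1)^{-2}+(w+1)^{-2}$ is smallest, and set
\[
\Phi(w)=w+\frac1{q(w_0)}\Big(\frac1w+\frac1{w-1}+\frac1{w+1}\Big).
\]
This is the inverse of the reciprocal Cauchy transform $F$ of a symmetric,
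freely infinitely divisible law on $\R$, and Theorem \ref{thm:holder} applies
to that law with $\B=\mathbb C$. The function $F$ extends continuously to $\R$,
and a real number $w$ lies in $F(\R)$ exactly when $q(w)\le q(w_0)$; see
\cite[Section 8 and Appendix A]{BWZ2}. Thus $F(\lambda_0)=w_0$ for
$\lambda_0=\Phi(w_0)$, while $F(\lambda)$ is not real for
$\lambda\ne\lambda_0$ close to $\lambda_0$. We have $\lambda_0\neq0$ because
$\Re F(0)=0$. The first two derivatives of $\Phi$ vanish at $w_0$ and the third
does not. The density $\Im F/(\pi|F|^2)$ is therefore comparable to
$|\lambda-\lambda_0|^{1/3}$ near $\lambda_0$, and \eqref{eq:holder} fails for
$\alpha>1/3$.
\end{example}

\begin{example}
(Rows that are not identically distributed) Let $\B_n$ be the diagonal
subalgebra of $M_{n+1}(\mathbb C)$, with matrix units $e_{ij}$,
$0\le i,j\le n$. The variables
\[
y_j=n^{-1/2}(e_{0j}+e_{j0}),\qquad1\le j\le n,
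\]
are symmetric. They are also free over $\B_n$. Indeed, the elements of
$W^*(\B_n,y_j)$ with zero expectation are spanned by $e_{0j}$ and $e_{j0}$,
and an alternating product of such elements has zero diagonal. We have
$\|y_j\|=n^{-1/2}$ and $\|\sum_jE[y_j^2]\|=1$. Nevertheless, the distribution
of $y_1+\cdots+y_n$ has atoms at $\pm1$ for every $n$. The assumption of
identical distribution therefore cannot be dropped from Theorems
\ref{thm:holder}, \ref{thm:arrays}, and \ref{thm:clt}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AEK1} O. Ajanki, L. Erd\H{o}s, and T. Kr\"uger, \emph{Singularities of
solutions to quadratic vector equations on the complex upper half-plane},
Comm. Pure Appl. Math. \textbf{70} (2017).

\bibitem{AEK2} O. Ajanki, L. Erd\H{o}s, and T. Kr\"uger, \emph{Stability of the
matrix Dyson equation and random matrices with correlations}, Probab. Theory
Related Fields \textbf{173} (2019).

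\bibitem{AltEK} J. Alt, L. Erd\H{o}s, and T. Kr\"uger, \emph{The Dyson equation
with linear self-energy: spectral bands, edges and cusps}, Doc. Math.
\textbf{25} (2020); arXiv:1804.07752.

\bibitem{ABFN} M. Anshelevich, S. T. Belinschi, M. F\'evrier, and A. Nica,
\emph{Convolution powers in the operator-valued framework}, Trans. Amer. Math.
Soc. \textbf{365} (2013).

\bibitem{BM} M. Banna and T. Mai, \emph{Berry--Esseen bounds for the
multivariate $\B$-free CLT and operator-valued matrices}, arXiv:2105.02044.

\bibitem{Be} S. T. Belinschi, \emph{Some geometric properties of the
subordination function associated to an operator-valued free convolution
semigroup}, arXiv:1503.06390.

\bibitem{BHWZ} H. Bercovici, C.-W. Ho, J.-C. Wang, and P. Zhong,
\emph{Superconvergence in free probability limit theorems for arbitrary
triangular arrays}, arXiv:2202.02240.

\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Superconvergence to the
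central limit and failure of the Cram\'er theorem for free random variables},
Probab. Theory Related Fields \textbf{103} (1995).

\bibitem{BWZ1} H. Bercovici, J.-C. Wang, and P. Zhong, \emph{Superconvergence
to freely infinitely divisible distributions}, Pacific J. Math. \textbf{292}
(2018).

\bibitem{BWZ2} H. Bercovici, J.-C. Wang, and P. Zhong, \emph{Superconvergence
and regularity of densities in free probability}, arXiv:2010.01248.

\bibitem{Bi} P. Biane, \emph{On the free convolution with a semi-circular
distribution}, Indiana Univ. Math. J. \textbf{46} (1997).

\bibitem{MS} T. Mai and R. Speicher, \emph{Operator-valued and multivariate
free Berry--Esseen theorems}, arXiv:1202.2740.

\bibitem{P} Y. M. Park, \emph{Construction of Dirichlet forms on standard forms
of von Neumann algebras}, Infin. Dimens. Anal. Quantum Probab. Relat. Top.
\textbf{3} (2000).

\bibitem{Sh1} D. Shlyakhtenko, \emph{Random Gaussian band matrices and freeness
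with amalgamation}, Internat. Math. Res. Notices (1996).

\bibitem{Sh2} D. Shlyakhtenko, \emph{$A$-valued semicircular systems},
J. Funct. Anal. \textbf{166} (1999).

\bibitem{VW} M. Vernooij and M. Wirth, \emph{The differential structure of
generators of KMS-symmetric quantum Markov semigroups}, arXiv:2610.09678.

\bibitem{V} D. Voiculescu, \emph{Operations on certain non-commutative
operator-valued random variables}, Ast\'erisque \textbf{232} (1995).

\bibitem{W} J.-C. Wang, \emph{Local limit theorems in free probability theory},
Ann. Probab. \textbf{38} (2010).

\end{thebibliography}

\end{document}
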